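\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\gmld}{\operatorname{g-mld}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

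\title{Mld versus lct without a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Fano type contractions of fixed dimension, we bound from below the log canonical
threshold of a general hyperplane section in terms of the minimal log discrepancy in the
special fiber alone. The boundary may be generalized, with arbitrary real coefficients.
We deduce a one-sided approximation theorem for valuations, uniform over all klt
singularities of given dimension. The proof is a reduction to the recent
solution of the Birkar--Shokurov conjecture for $\epsilon$-lc germs.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two numbers measure the singularities of a Fano contraction $f\colon X\to Y\ni P$ along
the fiber over $P$. One is the minimal log discrepancy $a=\mld_{f^{-1}P}X$. The other is the
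log canonical threshold $\gamma$ of $f^*H$, for a general hyperplane section $H$ through $P$.
One always has $\gamma\le a$. Ambro~\cite{Am25} asks whether, in fixed dimension, $\gamma$ can tend
to zero only if $a$ does. He proves this for toric contractions, with an explicit estimate,
and he allows an invariant generalized boundary with arbitrary coefficients.
The toric case with DCC coefficients is in~\cite[Theorem 3.12]{Am22}.

Birkar and Shokurov conjectured a lower bound for $\gamma$ under a stronger hypothesis:
\emph{all} log discrepancies are at least $\epsilon$, including those centered outside the
special fiber. This was proved by Birkar over curves~\cite{Bir23}, by Chen over
surfaces~\cite{Ch24}, and in general in two recent preprints of OpenAI~\cite{OA1,OA2}.
That theorem does not apply directly to Ambro's question. For instance, the product of
$\frac1r(1,1)$ with a line has minimal log discrepancy $1+\frac2r$ at the origin, but a
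divisor centered on its singular line has log discrepancy $\frac2r$.

We show that both main theorems of~\cite{Am25} hold with no toric assumption, apart from the
explicit value of the constant. The base field $k$ is algebraically closed, of characteristic zero.

\begin{thm}\label{m1}
For $d\in \Z_{\ge 1}$ and $a>0$ there is a number $\gamma(d,a)>0$ with the following property.
Let $f\colon X\to Y\ni P$ be a contraction of Fano type, with $\dim X=d$ and $\dim Y>0$.
Let $B$ be an effective $\R$-divisor such that $-(K+B)$ is $f$-nef and
$\mld_{f^{-1}P}(X,B)\ge a$. Then, for a general hyperplane section $P\in H\subset Y$, the pair
$(X,B+\gamma(d,a)f^*H)$ is log canonical near $f^{-1}P$.
\end{thm}

The case $B=0$ answers Ambro's question. In general, $(X,B)$ may have log canonical centers
which meet the special fiber, and the coefficients of $B$ are not restricted.
The next example shows that one cannot reduce to finitely many coefficients by rounding them up.

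\begin{exmp}
On $\bA^2$, let $L=\{y=0\}$, $C=\{y=x^r\}$ and $B=(1-\frac1r)L+\frac1rC$.
Then $\mld_0(\bA^2,B)=1$ for every $r$, while $\mld_0(\bA^2,B+\frac1rL)=0$.
\end{exmp}

Theorem~\ref{m1} is the case $\bD=0$ of the following statement.

\begin{thm}\label{mn}
Let $f\colon X\to Y\ni P$ be a contraction of Fano type, with $\dim X=d$ and $\dim Y>0$.
Let $(X,B+\bD_X)$ be a g-log variety over $Y$, with $-(K+B+\bD_X)$ $f$-nef and
$\gmld_{f^{-1}P}(X,B+\bD_X)\ge a>0$. Then, for a general hyperplane section $P\in H\subset Y$,
$$
(X,B+\gamma(d,a)f^*H+\bD_X)
$$
is g-lc near $f^{-1}P$.
\end{thm}

In particular, if the minimal log discrepancy equals $a$, every divisor $E$ which computes it satisfies
$\ord_E(\fm_P)\le a/\gamma(d,a)$. For a fixed germ and finitely many exponents, a bound of this kind is due
to Musta\c{t}\u{a} and Nakamura~\cite{MN18}. We also obtain McKernan's conjecture in local form.
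Its global form is proved in~\cite{AB14} for toric contractions, and in~\cite{Bir23} in general.

\begin{cor}\label{mck}
In Theorem~\ref{mn}, suppose $K_Y$ is $\Q$-Cartier. Then $\mld_PY\ge \gamma(d,a)$.
\end{cor}

Since the boundary is arbitrary, it can be adapted to a given valuation. This leads to an
approximation theorem in which no minimal log discrepancy appears. A \emph{divisorial valuation} is
one of the form $c\cdot\ord_E$ with $c\in \Q_{>0}$, and we call it \emph{integral} if $c\in \Z$.

\begin{thm}\label{appr}
Let $f\colon X\to Y\ni P$ be a contraction of Fano type, with $\dim X=d$ and $\dim Y>0$.
Let $(X,B+\bD_X)$ be g-lc, with $-(K+B+\bD_X)$ $f$-nef and with log discrepancy function $A$.
Let $v$ be a divisorial valuation of $X$ with $v(\fm_P)\ge 1$, let
$\fa_1,\ldots,\fa_p\subseteq \fm_P$ be non-zero ideals, and let $0<\epsilon<1$.
Then there exist an integral divisorial valuation $u$ centered in $f^{-1}P$, and a number
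$$
1-\epsilon<\lambda<\frac{2}{\gamma(d+1,\epsilon)},
$$
such that
$$
u(\fa_i)\ge \lambda\, v(\fa_i)\ \ (1\le i\le p),\qquad A(u)<\lambda\, A(v)+\epsilon.
$$
\end{thm}

The range of $\lambda$ depends only on $d$ and $\epsilon$. It is independent of the singularities
of $X$, of $v$, and of the ideals and their number. If the valuation ideals of $v$ on $Y$ form a finitely
generated algebra, we may take for the $\fa_i$ the ideals which generate it, and then $u\ge \lambda v$ on all of $\cO_{Y,P}$.

\begin{exmp}
Let $X=Y=\bA^d$, and let $v$ be monomial, with rational weights $x_i\ge 1$. Theorem~\ref{appr} gives
a bounded $\lambda$ and integers $z_i\ge \lambda x_i$ with $\sum_i(z_i-\lambda x_i)<\epsilon$.
This is a form of the approximation lemma by which Hensley~\cite{He83} bounded the volume of
lattice polytopes with interior lattice points.
\end{exmp}

The proof of Theorem~\ref{mn} is short. The difficulty is that small log discrepancies outside the
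special fiber may come from the boundary, or from $X$ itself. We remove both kinds,
at the cost of one dimension.

a) After a perturbation and a change of model, $-K$ is ample and the boundary $\Delta$
is given by a section $h$ of $-nK$. The anticanonical cone $W$ is Gorenstein and klt.
So its log discrepancies are at least $1$, however singular $X$ was.
All small log discrepancies now come from the boundary $\frac1n(h)$.

b) Let $o\in W$ be the vertex over $P$. We replace the principal ideal $(h)$ by
$(h)+\fm_o^l$. This erases the boundary away from $o$. For $l\gg 0$, it does not change the
log discrepancy of a valuation fixed in advance. The new pair is $\epsilon$-lc everywhere,
and~\cite{OA2} applies to it.

Both ingredients have appeared before. The anticanonical cone is used in~\cite{OA1} for birational contractions
with zero boundary, and adding a power of the maximal ideal is common in the
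study of ideal-adic semicontinuity (see~\cite{MN18}). The only deep inputs
in the proof of Theorem~\ref{mn} are~\cite{BCHM} and the local case of~\cite{OA2}, which we quote as Theorem~\ref{bs}.

The constant in~\cite{OA2} is not effective, and so neither is $\gamma(d,a)$. Ambro's toric bound has
order $a^{2^{d-1}}$. We do not prove this bound, or any polynomial bound, outside the toric case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We follow the terminology of~\cite{KM98}. A \emph{contraction} $f\colon X\to Y\ni P$ is a projective
morphism of normal varieties with $f_*\cO_X=\cO_Y$, together with a closed point $P$.
We take $Y$ affine, and shrink it around $P$ when needed. The contraction is of \emph{Fano type} if there is an
effective $\Q$-divisor $C$ such that $(X,C)$ is klt and $-(K+C)$ is $f$-ample.
A \emph{general hyperplane section} through $P$ is the divisor of a general $k$-linear combination of
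generators of $\fm_P\subset k[Y]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Log discrepancy functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Valuations of a variety $X$ are assumed to have a center on $X$. Let $X'\to X$ be a projective
resolution, and let $B'$ be an $\R$-divisor on $X'$, not necessarily effective. The log discrepancies of $(X',B')$
extend by homogeneity to a function $A_{B'}$ on the divisorial valuations of $X$. We call any such function a
\emph{log discrepancy function} on $X$, and give it the value $0$ on the trivial valuation.
If $A$ is a log discrepancy function, so is $v\mapsto A(v)-e\,v(\fc)$, for every $e\in \R$ and every
non-zero ideal $\fc\subseteq \cO_X$.

Let $\eta$ be a non-zero rational $n$-canonical form on a normal variety $X$, and let $\Delta=-\frac1n(\eta)_X$.
Then $n(K+\Delta)\sim 0$, and the log discrepancy of $(X,\Delta)$ in $E$ is
\begin{equation}\label{form}
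A_\Delta(E)=1+\frac1n\ord_E(\eta).
\end{equation}
It depends only on $\eta$, and not on the model $X$.

\begin{lem}\label{gen}
Let $A\ge 0$ be a log discrepancy function on $X$. Let $G$ be a general member of a
finite dimensional linear system of Cartier divisors, with base ideal $\fc$. Then
$$
v(\fc)\le v(G)\le v(\fc)+A(v)
$$
for every divisorial valuation $v$ of $X$.
\end{lem}

\begin{proof}
Choose $X'$ such that $\fc\cO_{X'}$ is invertible and $A=A_{B'}$, with $B'$ supported by a reduced simple normal
crossings divisor $\Sigma$. Since $A\ge 0$, we have $B'\le \Sigma$. Let $M$ be the mobile part of the
pullback of $G$. By Bertini, $\Sigma+M$ is reduced, with simple normal crossings. Therefore
$0\le v(M)\le A_\Sigma(v)\le A(v)$, and $v(G)=v(\fc)+v(M)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Adding a variable}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A=A_{B'}$ be a log discrepancy function on $X$, and let $t$ be the coordinate on $\bP^1$.
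Denote by $A^+$ the log discrepancy function of
$$
(X'\times \bP^1,\ B'\times \bP^1+X'\times\{0,\infty\}).
$$
For a divisorial valuation $u$ of $X$ and $q\in \Q$, define the Gauss extension $u_q$ on $k(X)(t)$ by
$$
u_q\Big(\sum_m g_mt^m\Big)=\min_m\,(u(g_m)+mq).
$$

\begin{lem}\label{prod}
Let $w$ be a divisorial valuation of $X\times \bP^1$, and let $u$ be its restriction to $k(X)$.
\begin{itemize}
\item[a)] $u$ is trivial or divisorial. In the second case, $u$ is integral if $w$ is integral.
\item[b)] $A^+(w)\ge A(u)$.
\item[c)] If $u$ is trivial and $A^+(w)=0$, then $w(t)\ne 0$.
\end{itemize}
Moreover, for every divisorial valuation $u$ of $X$ and $q\in \Q$, the valuation $u_q$ is divisorial and $A^+(u_q)=A(u)$.
\end{lem}

\begin{proof}
Part a) follows from Abhyankar's inequality, and the fact that the value group of $u$ is contained in that of $w$.
If $u$ is trivial, then $w$ is a multiple of the order at a closed point of $\bP^1_{k(X)}$. The log discrepancy
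of this point is $0$ if the point is $0$ or $\infty$, and $1$ otherwise. This gives b) and c) in this case.

Suppose $u=c\cdot\ord_E$. After blowing up, we may assume that $E$ lies on $X'$.
The center of $w$ on $X'\times\bP^1$ lies over the generic point of $E$, and near this point $B'=(1-A(E))E$.
Let $\Sigma=E\times\bP^1+X'\times\{0,\infty\}$. It has simple normal crossings over the generic point of $E$, and
$$
A^+(w)=A_\Sigma(w)+cA(E)\ge A(u).
$$
Finally, $u_q$ is monomial along a stratum of $\Sigma$, with rational weights. So it is divisorial, and $A_\Sigma(u_q)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Generalized boundary (Birkar-Zhang)}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f\colon X\to Y\ni P$ be a contraction with $\dim Y>0$. As in~\cite{BZ16}, a \emph{g-log variety} $(X,B+\bD_X)$ over $Y$
consists of an effective $\R$-divisor $B$ and the Cartier closure $\bD$ of an $\R$-divisor $\bD_{X'}$ on a projective resolution
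$\mu\colon X'\to X$, such that $\bD_{X'}$ is nef over $Y$ and $K+B+\bD_X$ is $\R$-Cartier. Write
$$
\mu^*(K+B+\bD_X)=K_{X'}+B_{X'}+\bD_{X'}.
$$
The log discrepancy function of $(X,B+\bD_X)$ is $A=A_{B_{X'}}$, and \emph{g-lc} means $A\ge 0$.
A valuation $v$ is centered in $f^{-1}P$ exactly when $v(\fm_P)>0$. Thus $\gmld_{f^{-1}P}(X,B+\bD_X)\ge a>0$
means that $A(u)\ge a$ for every integral divisorial valuation $u$ with $u(\fm_P)>0$.

This condition implies $A\ge 0$, after shrinking $Y$. Indeed, choose $X'$ such that the preimage of $P$
is a divisor, which together with $B_{X'}$ has simple normal crossings support. Suppose a component $E$ of $B_{X'}$ with $A(E)<0$
meets a component $F$ of this preimage. Then $E\ne F$. The monomial valuation with weights $(m,1)$ along
$E\cap F$ is centered in $f^{-1}P$, and has negative log discrepancy for $m\gg 0$. This is a contradiction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
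\subsection{Hyperplanes on $\epsilon$-lc germs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The next result is the case of~\cite[Theorem 1]{OA2} in which the contraction is the identity.

\begin{thm}[\cite{OA2}]\label{bs}
For $r\in \Z_{\ge 1}$ and $\epsilon>0$ there is a number $\tau(r,\epsilon)>0$ with the following property.
Let $W$ be a normal quasi-projective variety of dimension $r$, and let $\Gamma$ be an effective $\Q$-divisor such that $K_W+\Gamma$ is $\Q$-Cartier
and $A_\Gamma(F)\ge \epsilon$ for every prime divisor $F$ over $W$. Then, near each closed point $o\in W$, there is an effective
Cartier divisor $D$ through $o$ such that $(W,\Gamma+\tau(r,\epsilon)D)$ is log canonical.
\end{thm}

Since a local equation of $D$ belongs to $\fm_o$, we obtain
\begin{equation}\label{bsv}
A_\Gamma(w)\ge \tau(r,\epsilon)\,w(\fm_o)
\end{equation}
for every divisorial valuation $w$ centered at $o$. We will prove the results of Section 1 with
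$$
\gamma(d,a)=\min\Big(1,\ \tau\Big(d+1,\frac{\min(a,1)}{4}\Big)\Big).
$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Anticanonical models}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $f\colon X\to Y\ni P$ is a contraction of Fano type. A \emph{klt Calabi-Yau boundary} on $X$ is an effective
$\Q$-divisor $\Delta$ such that $K+\Delta\sim_\Q 0$ and $(X,\Delta)$ is klt. We approximate a g-log structure by
such a boundary. We need a lower bound at all valuations, but an upper bound at only one.

\begin{lem}\label{pert}
Let $(X,B+\bD_X)$ be g-lc, with $-(K+B+\bD_X)$ $f$-nef and with log discrepancy function $A$.
Let $v_0$ be a divisorial valuation of $X$, and let $0<\delta<1$. There is a klt Calabi-Yau boundary $\Delta$ on $X$ such that
$$
A_\Delta\ge (1-\delta)A,\qquad A_\Delta(v_0)\le A(v_0)+\delta.
$$
\end{lem}

\begin{proof}
Let $\mu\colon X'\to X$ be a projective resolution on which $\bD$ descends. The divisor
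$$
-(K_{X'}+B_{X'})=\bD_{X'}-\mu^*(K+B+\bD_X)
$$
is nef over $Y$. Choose $C$ as in the definition of Fano type, and write $\mu^*(K+C)=K_{X'}+C_{X'}$.
Then $-(K_{X'}+C_{X'})$ is nef and big over $Y$. By Kodaira's lemma, adding a small effective $\Q$-divisor to $C_{X'}$ gives a $\Q$-divisor $C'$ such that
$$
\mu_*C'\ge 0,\qquad A_{C'}>0,\qquad -(K_{X'}+C')\text{ is ample over }Y.
$$
These three properties persist if we increase finitely many coefficients of $C'$ by small real numbers.

Choose $0<s\le \frac{\delta}{2}$ with $sA_{C'}(v_0)\le \delta$. Then increase $C'$ slightly, so that
$$
\Theta=(1-s)B_{X'}+sC'
$$
has rational coefficients. We have $\mu_*\Theta\ge 0$, and $-(K_{X'}+\Theta)$ is ample over $Y$. From $A_\Theta=(1-s)A+sA_{C'}$ we get
$$
A_\Theta>0,\qquad A_\Theta\ge (1-s)A,\qquad A_\Theta(v_0)\le A(v_0)+\delta.
$$
Since $Y$ is affine, $-m(K_{X'}+\Theta)$ is Cartier and globally generated for some integer $m\ge \frac{2}{\delta}$.
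Let $M$ be a general member of a finite dimensional subsystem with no base points, and set $\Delta'=\Theta+\frac1mM$. By Lemma~\ref{gen},
$$
\Big(1-\frac1m\Big)A_\Theta\le A_{\Delta'}\le A_\Theta.
$$
Set $\Delta=\mu_*\Delta'\ge 0$. From $K_{X'}+\Delta'\sim_\Q 0$ and~\eqref{form} we obtain $K+\Delta\sim_\Q 0$ and $A_\Delta=A_{\Delta'}$.
The claim follows, as $(1-\frac1m)(1-s)\ge 1-\delta$.
\end{proof}

\begin{lem}\label{ample}
Let $\Delta$ be a klt Calabi-Yau boundary on $X$. There exist a contraction $Z\to Y$, birational to $f$, and a klt Calabi-Yau
boundary $\Delta_Z$ on $Z$, such that $-K_Z$ is $\Q$-Cartier and ample over $Y$, and $A_{\Delta_Z}=A_\Delta$.
\end{lem}

\begin{proof}
Since $f$ is of Fano type, $\Delta\sim_\Q -K$ is big over $Y$. This remains true on a small $\Q$-factorialization, which exists by~\cite[Corollary 1.4.3]{BCHM}.
So we may suppose $X$ is $\Q$-factorial. For a small rational number $s>0$, the pair $(X,(1+s)\Delta)$ is klt, and
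$K+(1+s)\Delta\sim_\Q -sK$ is big over $Y$. By~\cite[Theorem 1.2]{BCHM}, it has a log canonical model $X\dashrightarrow Z$ over $Y$.
This map is birational and extracts no divisors. Let $\Delta_Z$ be the pushforward of $\Delta$.

Write $\Delta=-\frac1n(\eta)_X$, for a rational $n$-canonical form $\eta$. Then $\Delta_Z=-\frac1n(\eta)_Z$.
Therefore $K_Z+\Delta_Z\sim_\Q 0$, and $A_{\Delta_Z}=A_\Delta$ by~\eqref{form}. Finally, $-sK_Z\sim_\Q K_Z+(1+s)\Delta_Z$ is ample over $Y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A cone construction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Z\to Y\ni P$ be a contraction with $\dim Z=d$ and $\dim Y>0$, such that $-K_Z$ is ample over $Y$.
Let $\Delta$ be a klt Calabi-Yau boundary on $Z$, with log discrepancy function $A$.

Fix a rational $d$-form $\omega$, and take $K_Z=(\omega)_Z$. Define
$$
R=\bigoplus_{m\ge 0}R_m t^m\subset k(Z)[t],\qquad R_m=\Gamma(Z,\cO_Z(-mK_Z))\subset k(Z).
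$$
Since $-K_Z$ is ample, $R$ is a normal domain, finitely generated over $R_0=k[Y]$, with field of fractions $k(Z)(t)$.
So $W=\Spec R$ is a normal affine variety of dimension $d+1$. Let $o\in W$ be the closed point with ideal
$$
\fm_o=\fm_P\oplus\bigoplus_{m>0}R_mt^m.
$$
Choose $n\ge 2$ and $\varphi\in k(Z)$ with $(\varphi)_Z=n(K_Z+\Delta)$. Since $\Delta$ is effective, $\varphi\in R_n$. Set
$$
h=\varphi t^n\in R.
$$
A valuation of $W$ has a center on $Y$, hence also on $Z\times\bP^1$. So Lemma~\ref{prod} applies to it.

\begin{lem}\label{cone}
The following hold.
\begin{itemize}
\item[a)] $K_W\sim 0$.
\item[b)] Let $A_W$ be the log discrepancy function of $(W,0)$. Then $A_W(w)-\frac1nw(h)=A^+(w)$ for every divisorial valuation $w$ of $W$.
\item[c)] $A_W(F)\ge 1$ for every prime divisor $F$ over $W$.
\end{itemize}
\end{lem}

\begin{proof}
a) This is classical (see~\cite{Wa81}), but we need the generator. Let $\Omega=\omega\wedge dt$, and let
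$$
\hat W=\Spec_Z\bigoplus_{m\ge 0}\cO_Z(-mK_Z)t^m.
$$
For sufficiently divisible $r$, the variety $\hat W$ is finite over the total space of the line bundle $\cO_Z(rK_Z)$.
This total space is proper over the spectrum of the $r$-th Veronese subring of $R$. Hence $\hat W\to W$ is proper and birational,
and the fibers of $\hat W\to Z$ are curves. In particular, the preimage in $\hat W$ of the singular locus of $Z$ has codimension at least two.

Near a smooth point of $Z$, let $g$ be a local equation for $K_Z$. Then $\omega/g$ generates the canonical sheaf, $y=gt$ is a fiber coordinate on $\hat W$, and
$\Omega=(\omega/g)\wedge dy$. Therefore $(\Omega)_{\hat W}=0$. Pushing forward, $(\Omega)_W=0$.

b) Consider the $n$-canonical form
$$
\eta=\frac{\Omega^{\otimes n}}{h}=\frac{1}{\varphi}\Big(\omega\wedge\frac{dt}{t}\Big)^{\otimes n}.
$$
Its divisor on $W$ is $-(h)_W$. Its divisor on $Z\times \bP^1$ is $-n(\Delta\times\bP^1+Z\times\{0,\infty\})$. Now apply~\eqref{form} to both models.

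c) By a), $A_W(F)$ is an integer, so it suffices to show that it is positive. Let $w=\ord_F$, with restriction $u$ to $k(Z)$.
By b), $A_W(w)=A^+(w)+\frac1nw(h)$, and both terms are non-negative. Suppose $A^+(w)=0$. Since $(Z,\Delta)$ is klt,
Lemma~\ref{prod} shows that $u$ is trivial and $w(t)\ne 0$. Then $w(h)=n\,w(t)\ne 0$.
\end{proof}

The pair $(W,\frac1n(h)_W)$ inherits all the small log discrepancies of $(Z,\Delta)$. We now discard those which are not centered at $o$.

\begin{lem}\label{trunc}
Let $0<\epsilon\le 1$. Suppose $A(E)\ge \epsilon$ for every prime divisor $E$ over $Z$ with $\ord_E(\fm_P)>0$.
Then for every $l\ge 1$ there is an effective $\Q$-Cartier $\Q$-divisor $\Gamma_l$ on $W$ such that:
\begin{itemize}
\item[a)] $A_{\Gamma_l}(F)\ge \frac{\epsilon}{2}$ for every prime divisor $F$ over $W$.
\item[b)] $A_{\Gamma_l}(w)\le A^+(w)$ for every divisorial valuation $w$ of $W$ with $w(h)\le l\,w(\fm_o)$.
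\end{itemize}
\end{lem}

\begin{proof}
Let $\fc=(h)+\fm_o^l\subset R$, and consider the log discrepancy function
$$
A'(w)=A_W(w)-\frac1n w(\fc).
$$
We claim that $A'(F)\ge \epsilon$ for every $F$. There are two cases.

{\em Case 1):} the center of $F$ on $W$ is not the point $o$. Then $\ord_F(\fm_o)=0$, so $\ord_F(\fc)=0$. By Lemma~\ref{cone}.c),
$$
A'(F)=A_W(F)\ge 1.
$$

{\em Case 2):} the center of $F$ is $o$. Let $u$ be the restriction of $\ord_F$ to $k(Z)$. It is positive on $\fm_P$, and $\fm_P\ne 0$ since $\dim Y>0$.
By Lemma~\ref{prod}, $u=c\cdot\ord_E$ for some integer $c\ge 1$ and some $E$ with $\ord_E(\fm_P)>0$. Since $h\in \fc$,
$$
A'(F)\ge A_W(F)-\frac1n\ord_F(h)=A^+(F)\ge c\,A(E)\ge \epsilon.
$$

This proves the claim. Let $g$ be a general linear combination of generators of $\fc$, and set $\Gamma_l=\frac1n(g)_W$. By Lemma~\ref{gen}, applied to $A'$,
$$
\Big(1-\frac1n\Big)A'\le A_{\Gamma_l}\le A'.
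$$
Since $n\ge 2$, the first inequality gives a). If $w(h)\le l\,w(\fm_o)$, then $w(\fc)=w(h)$, and so $A'(w)=A^+(w)$ by Lemma~\ref{cone}.b). The second inequality gives b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded thresholds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f\colon (X,B+\bD_X)\to Y\ni P$ and $a$ be as in Theorem~\ref{mn}, and let $A$ be the log discrepancy function.
Shrinking $Y$, we have $A\ge 0$. We first bound the threshold of the ideal $\fm_P$.

\begin{prop}\label{main}
$A(v)\ge \gamma(d,a)\,v(\fm_P)$ for every divisorial valuation $v$ of $X$.
\end{prop}

\begin{proof}
Fix $v$. We may suppose $v(\fm_P)>0$. Set $\epsilon=\frac12\min(a,1)$, and let $0<\delta\le \frac12$.

By Lemmas~\ref{pert} and~\ref{ample}, there are a model $Z\to Y$ with $-K_Z$ ample, and a klt Calabi-Yau boundary $\Delta$ on $Z$, such that
$$
A_\Delta\ge \frac12A,\qquad A_\Delta(v)\le A(v)+\delta.
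$$
In particular, $A_\Delta(E)\ge \epsilon$ whenever $\ord_E(\fm_P)>0$. Let $o\in W=\Spec R$ and $h\in R$ be constructed from $(Z,\Delta)$ as in Section 4.

The ideal $\bigoplus_{m>0}R_mt^m$ is generated by finitely many elements $g_jt^{m_j}$, with $m_j\ge 1$. They also generate $R$ as an $R_0$-algebra.
Choose an integer $q$ such that $v(g_j)+m_jq\ge v(\fm_P)$ for all $j$, and let $w=v_q$ be the Gauss extension.
Then $w$ is a divisorial valuation of $W$, centered at $o$, and
$$
w(\fm_o)=v(\fm_P),\qquad A_\Delta^+(w)=A_\Delta(v).
$$

Choose $l$ with $w(h)\le l\,w(\fm_o)$, and let $\Gamma_l$ be given by Lemma~\ref{trunc}. By part a) of that lemma, Theorem~\ref{bs} applies to $(W,\Gamma_l)$,
with the constant $\tau(d+1,\frac{\epsilon}{2})$. By~\eqref{bsv} and part b),
$$
\tau\Big(d+1,\frac{\epsilon}{2}\Big)\,v(\fm_P)\le A_{\Gamma_l}(w)\le A_\Delta^+(w)\le A(v)+\delta.
$$
The constant on the left does not depend on $\delta$, and is at least $\gamma(d,a)$. Let $\delta$ tend to zero.
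\end{proof}

\begin{proof}[Proof of Theorems~\ref{m1} and~\ref{mn}]
Write $\gamma=\gamma(d,a)\le 1$. By Proposition~\ref{main}, the log discrepancy function $A'(v)=A(v)-\gamma\,v(\fm_P)$ is non-negative.
For general $H$, Lemma~\ref{gen} gives $v(f^*H)\le v(\fm_P)+A'(v)$. Therefore
$$
A(v)-\gamma\,v(f^*H)\ge (1-\gamma)A'(v)\ge 0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mck}]
Let $F$ be a prime divisor over $Y$ with center $P$, and let $0<\delta<1$. By Lemma~\ref{pert}, $X$ has a klt Calabi-Yau boundary $\Delta$ with $A_\Delta\ge (1-\delta)A$.
By the canonical bundle formula~\cite[Theorem 0.2]{Am04}, there is a projective resolution $\nu\colon Y'\to Y$, containing $F$, on which
$$
K_{Y'}+\Delta_{Y'}+M_{Y'}\sim_\Q 0.
$$
Here the moduli part $M_{Y'}$ is $\nu$-nef. The discriminant $\Delta_{Y'}$ satisfies $\nu_*\Delta_{Y'}\ge 0$, since $\Delta\ge 0$, and
$$
1-\mult_F\Delta_{Y'}=\inf\{A_\Delta(v)\ |\ v\text{ divisorial},\ v|_{k(Y)}=\ord_F\}.
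$$
By Proposition~\ref{main}, the infimum is at least $(1-\delta)\gamma(d,a)$.

The divisor $K_{Y'}+\Delta_{Y'}-\nu^*K_Y$ is $\nu$-antinef, and its pushforward is effective. By the negativity lemma~\cite[Lemma 3.39]{KM98}, it is effective.
Thus the log discrepancy of $Y$ in $F$ is at least $1-\mult_F\Delta_{Y'}\ge (1-\delta)\gamma(d,a)$. Let $\delta$ tend to zero.
\end{proof}

\begin{rem}
We used Theorem~\ref{bs} only for varieties $W$ with Gorenstein canonical singularities. An explicit value of $\tau(d+1,\epsilon)$ for such $W$
would make all the results of Section 1 explicit.
\end{rem}

The Fano type hypothesis cannot be dropped, even if $f$ is an isomorphism.

\begin{exmp}
Let $C$ be an elliptic curve. Let $\Z/r$ act on $C$ by a translation of order $r$, and on $\bA^1$ by a faithful character.
The smooth surface $S=(C\times\bA^1)/(\Z/r)$ has $K_S\sim_\Q 0$, and maps to $\bA^1$ with a multiple fiber $rF$ over the origin.
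Here $\mld_FS=1$ and $\lct(S,rF)=\frac1r$.

Now let $L$ be an ample line bundle on $S$, let $X=\Spec\bigoplus_{m\ge 0}\Gamma(S,L^m)$, and let $P\in X$ be the vertex over the origin.
The total space of $L^{-1}$ resolves $X$, and its zero section has log discrepancy $0$. So $X$ is a log canonical threefold with $\mld_PX=1$.
Let $v$ be the monomial valuation with weight $r$ on the zero section and weight $1$ on the preimage of $F$. It has log discrepancy $1$, and $v(\fm_P)=r$.
Therefore $\lct(X,H)\le \frac1r$ for every hyperplane section $H$ through $P$.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation of valuations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We apply Proposition~\ref{main} on $X\times \bA^1$, to a boundary whose log discrepancies bound the error of the approximation.
The extra variable keeps $\lambda$ away from zero.

\begin{proof}[Proof of Theorem~\ref{appr}]
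{\em Step 1}: We construct the boundary. Set $\fa_0=\fm_P$. Choose an integer $m\ge 1$ such that all the numbers $m_i=m/v(\fa_i)$ are integers,
and let $\fb=\sum_{i=0}^p\fa_i^{m_i}$. For a valuation $u$ of $X$, denote
$$
\rho(u)=\frac{u(\fb)}{m}=\min_{0\le i\le p}\frac{u(\fa_i)}{v(\fa_i)}.
$$
Let $c\ge 0$ be the largest number such that $A\ge c\rho$. Since $\rho(v)=1$, we have $c\le A(v)$.
This threshold is attained on a log resolution, so there is a divisorial valuation $v'$ with $\rho(v')=1$ and $A(v')=c$.
In particular,
$$
v'(\fm_P)\ge v(\fm_P)\ge 1.
$$

Consider the contraction of Fano type
$$
f_1\colon X_1=X\times\bA^1\to Y_1=Y\times \bA^1\ni P_1=(P,0),
$$
where $t$ is the coordinate on $\bA^1$. The g-log structure of $X$ pulls back to a g-log structure $(X_1,B_1+\bD_{1,X_1})$,
with log discrepancy function $A^+(w)+w(t)$. Let $\fb_1=\fb\cO_{Y_1}+(t^m)$, and denote
$$
\lambda(w)=\frac{w(\fb_1)}{m}=\min\big(\rho(w|_{k(X)}),\,w(t)\big).
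$$
Set $\delta=\frac12\gamma(d+1,\epsilon)\le \frac12$ and $e=\frac{1+c-\delta}{m}>0$.

Let $\mu\colon X_1'\to X_1$ be a projective resolution on which $\bD_1$ descends and $\fb_1\cO_{X'_1}=\cO_{X_1'}(-G)$.
Then $G$ is effective, and $-G$ is nef over $Y_1$. Therefore
$$
B_2=B_1+e\,\mu_*G,\qquad \bD_2=\bD_1-e\,\overline{G}
$$
define a g-log variety over $Y_1$, where $\overline{G}$ is the Cartier closure of $G$. Since $B_2+\bD_{2,X_1}=B_1+\bD_{1,X_1}$,
the divisor $-(K_{X_1}+B_2+\bD_{2,X_1})$ is $f_1$-nef. The log discrepancy function of the new structure is
$$
A_2(w)=A^+(w)+w(t)-(1+c-\delta)\lambda(w).
$$

{\em Step 2}: We claim that $A_2(F)<\epsilon$ for some prime divisor $F$ centered in $f_1^{-1}P_1$.

Indeed, let $w'=v'_1$ be the Gauss extension of $v'$ with $w'(t)=1$. Then $\lambda(w')=1$, $w'(\fm_{P_1})=1$ and $A^+(w')=c$. Thus
$$
A_2(w')=\delta<\gamma(d+1,\epsilon)\,w'(\fm_{P_1}).
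$$
By Proposition~\ref{main}, $\gmld_{f_1^{-1}P_1}(X_1,B_2+\bD_{2,X_1})<\epsilon$. This is the claim.

{\em Step 3}: Let $F$ be as in Step 2, and let $u$ be the restriction of $\ord_F$ to $k(X)$. Since $u(\fm_P)>0$,
Lemma~\ref{prod} shows that $u$ is an integral divisorial valuation, centered in $f^{-1}P$. Set $n=\ord_F(t)\ge 1$ and
$\lambda=\lambda(\ord_F)=\min(\rho(u),n)$. By Lemma~\ref{prod}.b),
$$
\epsilon>A_2(F)\ge (A(u)-c\lambda)+(n-\lambda)+\delta\lambda.
$$
The three terms on the right are non-negative, the first one because $A(u)\ge c\rho(u)\ge c\lambda$. So each of them is less than $\epsilon$. We obtain
$$
A(u)<c\lambda+\epsilon\le \lambda A(v)+\epsilon,\qquad
1-\epsilon\le n-\epsilon<\lambda<\frac{\epsilon}{\delta}<\frac{2}{\gamma(d+1,\epsilon)}.
$$
Finally, $\rho(u)\ge \lambda$ means that $u(\fa_i)\ge \lambda\,v(\fa_i)$ for all $i$.
\end{proof}

\begin{rem}
Conversely, Theorem~\ref{appr} implies Proposition~\ref{main}, with another constant. Take $\epsilon=\frac12\min(a,1)$, and normalize $v$ by $v(\fm_P)=1$.
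Then $a\le A(u)<\lambda A(v)+\epsilon$, so $A(v)>\epsilon/\lambda$. Thus, once arbitrary boundaries are allowed,
the comparison of mld and lct near zero is equivalent to the uniform one-sided approximation of valuations by integral ones.
\end{rem}

\begin{thebibliography}{BCHM}

\bibitem[AB14]{AB14} V.~Alexeev, A.~Borisov,
{\em On the log discrepancies in toric Mori contractions},
Proc. Amer. Math. Soc. 142 (2014); arXiv:1208.3271.

\bibitem[Am04]{Am04} F.~Ambro,
{\em Shokurov's boundary property},
J. Differential Geom. 67 (2004), 229--255.

\bibitem[Am22]{Am22} F.~Ambro,
{\em On toric Fano fibrations}, arXiv:2212.13862.

\bibitem[Am25]{Am25} F.~Ambro,
{\em Mld versus lct near zero}, arXiv:2506.18507.

\bibitem[Bir23]{Bir23} C.~Birkar,
{\em Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan,
{\em Existence of minimal models for varieties of log general type},
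J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BZ16]{BZ16} C.~Birkar, D.-Q.~Zhang,
{\em Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs},
Publ. Math. IH\'ES 123 (2016), 283--331.

\bibitem[Ch24]{Ch24} B.~Chen,
{\em Boundedness of klt complements on Fano fibrations over surfaces}, preprint (2024).

\bibitem[He83]{He83} D.~Hensley,
{\em Lattice vertex polytopes with interior lattice points},
Pacific J. Math. 105 (1983), 183--191.

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori,
{\em Birational geometry of algebraic varieties},
Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[MN18]{MN18} M.~Musta\c{t}\u{a}, Y.~Nakamura,
{\em A boundedness conjecture for minimal log discrepancies on a fixed germ},
Contemp. Math. 712 (2018), 287--306.

\bibitem[OA1]{OA1} OpenAI,
{\em Bounded klt complements for Fano contractions},
preprint (September 25, 2026), github.com/openai/math.

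\bibitem[OA2]{OA2} OpenAI,
{\em Uniform Cartier sections for Fano type contractions},
preprint (September 25, 2026), github.com/openai/math.

\bibitem[Wa81]{Wa81} K.-i.~Watanabe,
{\em Some remarks concerning Demazure's construction of normal graded rings},
Nagoya Math. J. 83 (1981), 203--211.

\end{thebibliography}

\end{document}
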